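\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\stsys}{\mathrm{stsys}_2}
\newcommand{\sph}{\mathrm{stsys}_2^{\mathrm{sph}}}
\newcommand{\Ahat}{\hat{\mathbf{A}}}

\title[Optimal growth of stable 2--systole bounds]{The optimal growth of stable 2--systole bounds in positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

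\begin{document}

\begin{abstract}
Stryker bounded the stable 2--systole of a spin 2--essential manifold with scalar curvature at least one in terms of its dimension and second Betti number. We prove an explicit bound that holds under a weaker spin condition, produces a spherical class, and involves only the rank of the spherical homology. We then show that our bound has the optimal order of growth: for spin 2--essential manifolds of any fixed dimension $2m\geq 6$, the best constant is comparable to a transference constant from the geometry of numbers, and so grows at least linearly in $b_2$. We also show that the expected sharp bound on $S^2\times S^2$ is false, and determine the best constant on $(S^2)^n$ up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}
A closed manifold with large scalar curvature and enough topology should contain a nontrivial surface of small area. Sharp results of this kind were proved with minimal surfaces for 3--manifolds in \cite{BBN}, and for $S^2\times T^n$ up to dimension seven in \cite{Zhu}. Much more is known for the \emph{stable 2--systole} $\stsys$, which is the least mass of a real 2--cycle representing an integer homology class of infinite order.

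Recall that a closed $2m$--manifold is \emph{2--essential} if some product of $m$ real cohomology classes of degree two is nonzero. A closed $k$--manifold is \emph{enlargeable} if its finite covers admit nonzero degree maps to the unit $k$--sphere with arbitrarily small Lipschitz constant \cite{GL:spin}. The work closest to ours is the following.
\begin{itemize}
\item Spin manifolds: Stryker \cite[Theorem 1.1]{Stryker} proved that if $M$ is 2--essential, $N$ is enlargeable of even dimension or a point, and $M\times N$ is spin, then $\scal\geq 1$ bounds the stable 2--systole of $M\times N$ in terms of the dimensions and $b_2(M\times N)$.
\item $\CP^m$: Cecchini--Hirsch--Zeidler \cite{CHZ} proved the sharp bound $4\pi m(m+1)$ for $\scal\geq1$, with rigidity.
\item Spin$^c$ manifolds: Tsiamis \cite[Theorems 1.2 and 1.3]{Tsiamis} extended Stryker's theorem to a class of spin$^c$ manifolds that he calls $(2,c)$--essential. The constant again depends on the dimension and on $b_2$, and he makes it explicit for products with $b_2=1$.
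\item $(S^2)^n$: Kumar \cite{Kumar} proved $\stsys=O(n\log n)$ for $\scal\geq 2n$, and $\stsys\leq 8\pi$ when $n=2$. Both \cite{Stryker} and \cite{Kumar} record the expectation that the sharp constant for $n=2$ is $4\pi$.
\end{itemize}

These results do not say whether the Betti number needs to appear. We show that only its spherical part is needed, that this part cannot be dispensed with, and we find the order of the dependence. As far as we know, no examples of fixed dimension were known in which the stable 2--systole grows with $b_2$.

We need a few definitions. For a closed Riemannian manifold $(X,g)$, let $\Pi(X)$ be the image of $\pi_2(X)$ in $H_2(X,\R)$. Its rank is the \emph{spherical rank} of $X$, and is at most $b_2(X)$. The \emph{stable spherical 2--systole} $\sph(g)$ is the least stable norm of a nonzero element of $\Pi(X)$. Thus $\stsys\leq\sph$. We replace the spin hypothesis by the condition
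\begin{equation}\label{eqn:star}
w_2(X)\ \text{vanishes on every 2--sphere that is zero in}\ H_2(X,\R).
\end{equation}
This holds if $X$ is spin$^c$, and it holds if the universal cover of $X$ is spin. Finally, $\Gamma_b$ and $\Theta_b$ denote the lattice constants of \cite{GHK} and \cite{Kumar}, defined in \S\ref{sec:lattices}. They satisfy $\Gamma_1=\Theta_1=1$ and, with universal constants,
\begin{equation}\label{eqn:growth}
cb\leq\Gamma_b\leq\Theta_b\leq Cb\log(2b).
\end{equation}

\subsection{Main results}
Our upper bound is the following.

\begin{theorem}\label{thm:upper}
Let $X=M\times N$ be oriented, where $M^{2m}$ is closed and 2--essential, and $N^k$ is closed and enlargeable, or a point. Assume \eqref{eqn:star}, and let $r$ be the spherical rank of $X$. If $g$ is a metric on $X$ with $\scal(g)\geq1$, then $r\geq1$ and
\[ \sph(g)\leq 4\pi\left(m+\lfloor k/2\rfloor\right)\left(\Theta_r+m\Gamma_r\right). \]
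If the universal cover of $X$ is spin, then $\Theta_r$ may be replaced by $m\Gamma_r$.
\end{theorem}

Equality holds for $\CP^m$ and $\CP^m\times S^1$. We prove the theorem for a larger class of manifolds (Definition \ref{def:adm}), which includes all $(2,c)$--essential manifolds. It therefore strengthens both \cite[Theorem 1.1]{Stryker} and \cite[Theorem 1.3]{Tsiamis}.

Most of our effort goes into a matching lower bound. Let $S(m,b)$ be the best constant in Stryker's theorem when $N$ is a point. That is, $S(m,b)$ is the supremum of $\stsys$ over closed spin 2--essential Riemannian $2m$--manifolds with $b_2=b$ and $\scal\geq1$.

\begin{theorem}\label{thm:optimal}
There is a universal constant $c>0$ such that, for all $m\geq3$ and $b\geq1$,
\[ \max\left\{4\pi m^2,\ c\,m\,\Gamma_b\right\}\leq S(m,b)\leq 8\pi m^2\,\Gamma_b. \]
The lower bound holds already among simply connected manifolds.
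\end{theorem}

So $S(m,b)$ has order exactly $\Gamma_b$ for fixed $m$, and order exactly $m^2$ for fixed $b$. By \eqref{eqn:growth}, there is no bound in terms of the dimension alone, nor one that is sublinear in $b$. Improving the order of the systolic bound in $b$ is equivalent to improving the transference theorem for normed lattices. Taking products with flat tori, we also see that the order $\Gamma_r$ in the spin case of Theorem \ref{thm:upper} is optimal for every $m\geq 3$ and every $k$.

\subsubsection{Products of 2--spheres}
The product of $n$ unit spheres has $\scal=2n$ and $\stsys=4\pi$. It is not extremal for any $n\geq2$.

\begin{theorem}\label{thm:spheres}
For every $n\geq2$ and $\eps>0$, there is a metric $g$ on $(S^2)^n$ with
\[ \scal(g)\geq2n\quad\text{and}\quad\stsys(g)\geq4\pi\left(n-1+\tfrac1n\right)-\eps. \]
In particular, $S^2\times S^2$ has a metric with $\scal\geq4$ in which every homologically nontrivial surface, and hence every non-contractible sphere, has area at least $6\pi-\eps$.
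\end{theorem}

Kumar's upper bound is $4\pi\Theta_n$, so it is optimal up to a factor $O(\log n)$. He conjectures that $\Theta_n=n$, in which case the two bounds would differ by less than $4\pi$ for all $n$. The best constant on $S^2\times S^2$ lies in $[6\pi,8\pi]$.

\subsubsection{Aspherical factors}
The topology of an aspherical factor does not enter Theorem \ref{thm:upper}. For example:

\begin{theorem}\label{thm:aspherical}
Let $N^k$ be closed, oriented, aspherical and enlargeable. If $(\CP^m\times N,g)$ has $\scal(g)\geq1$, then $\sph(g)\leq4\pi(m+\lfloor k/2\rfloor)(m+1)$.
\end{theorem}

This is the constant obtained in \cite{Tsiamis} for spin$^c$ products with $b_2=1$. Here $b_2(N)$ is arbitrary and $N$ need not be spin$^c$. The theorem covers tori, products of surfaces of positive genus, and all closed oriented hyperbolic manifolds.

\subsection{Strategy and discussion}
The upper bound follows the scheme of \cite{Stryker}, which goes back to \cite{GL:spin, Gromov:K-area}. A large systole gives short integer cohomology classes, and these give twisted Dirac operators that violate the Lichnerowicz formula. We use the sharp curvature estimate of \cite{CHZ, Kumar} and the short lifts of mod 2 classes from \cite{Kumar}. We add Gromov's device of twisting on the universal cover \cite{Gromov:L2} (see also \cite{Mathai}), which only requires classes that are integral on spheres.

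For Theorem \ref{thm:optimal}, we reverse this scheme. From a normed lattice whose dual is not spanned by short vectors, we build a 4--manifold with $\scal\geq1$ and a closed vector valued 2--form of bounded norm, with periods in the lattice and nonzero square. The manifold is a circle bundle with very short fibers over a connected sum of copies of $S^1\times S^2$. Its Euler class is found by Diophantine approximation. We then take products and use the surgery of \cite{GL:surgery} to remove all homology that the form does not detect. Related surgery arguments for $\mathrm{K}$--area appear in \cite{Fukumoto}.

For Theorem \ref{thm:spheres}, we use the diagonal action of $\SO(3)$ on $(S^2)^n$. We place a K\"ahler metric given by the Calabi ansatz around each singular orbit, and shrink the orbits elsewhere, as in \cite{LY}. When $n=2$, this amounts to joining two copies of the weighted projective plane $\CP(1,1,2)$ at their singular points.

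Several questions are not settled here:
\begin{enumerate}
\item whether condition \eqref{eqn:star} can be dropped,
\item whether the term $\lfloor k/2\rfloor$ in Theorem \ref{thm:upper} is needed,
\item how $S(m,b)$ behaves for $m=2$, or when $m$ and $b$ are both large, and
\item what the exact constant is on $S^2\times S^2$.
\end{enumerate}

\subsection{Organization}
Notation is fixed in \S\ref{sec:norms}, and \S\ref{sec:spin} contains the index theory. In \S\ref{sec:surgery}, we perform surgery while controlling a 2--form. The two geometric models are built in \S\ref{sec:circle} and \S\ref{sec:kahler}. The theorems above are deduced in \S\ref{sec:main}, and a one variable computation is left to \S\ref{sec:appendix}.

\section{Norms and lattices}\label{sec:norms}
Closed manifolds are connected unless we say otherwise.

\subsection{Norms on forms and cycles}
Let $(X,g)$ be a closed Riemannian manifold and $V$ a finite dimensional normed space. For a $V$--valued 2--form $F$, set
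\[ \|F\|_\infty\coloneqq\sup\{\|F(e_1,e_2)\| : e_1,e_2\ \text{orthonormal}\}=\sup\{\|\xi\circ F\|_\infty:\xi\in V^*,\ \|\xi\|\leq1\}. \]
For $V=\R$, this is the largest operator norm of the associated skew endomorphism. It follows that, on a Riemannian product, forms pulled back from the two factors satisfy
\begin{equation}\label{eqn:product}
\|F_1+F_2\|_\infty=\max\{\|F_1\|_\infty,\|F_2\|_\infty\}.
\end{equation}

The \emph{comass} $\|c\|^*$ of $c\in H^2(X,\R)$ is the infimum of $\|\omega\|_\infty$ over $\omega\in c$. The \emph{stable norm} $\|a\|$ of $a\in H_2(X,\R)$ is the infimum of the masses of real cycles in $a$. These norms are dual \cite{Federer}. If $F$ is closed, then
\begin{equation}\label{eqn:calibration}
\left\|\int_aF\right\|\leq\|F\|_\infty\|a\|.
\end{equation}
By Chern--Weil theory, a closed form $F$ has periods in a lattice $\Lambda\subset V$ if and only if it is the curvature of a connection on a principal $V/\Lambda$--bundle.

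\subsection{Transference constants}\label{sec:lattices}
Let $\Lambda$ be a lattice in a $b$--dimensional normed space, and give the dual lattice $\Lambda^*$ the dual norm. Let $\lambda_j(\Lambda)$ be the least radius of a closed ball about $0$ that contains $j$ independent lattice vectors. Taking suprema over all such $\Lambda$, define
\[ \Gamma_b\coloneqq\sup\ \lambda_1(\Lambda)\lambda_b(\Lambda^*),\qquad \Theta_b\coloneqq\sup\ \lambda_1(\Lambda)\max_{w\in\Lambda^*/2\Lambda^*}\ \min_{\xi\in w}\|\xi\|. \]
Adding a very long summand to $\Lambda$ shows that $\Gamma_b$ is nondecreasing. Lifts of a basis of $\Lambda^*/2\Lambda^*$ are independent, so $\Gamma_b\leq\Theta_b$. The lower bound in \eqref{eqn:growth} comes from the self-dual Euclidean lattices of Conway--Thompson \cite[Chapter II, \S9]{MH}. The upper bound follows from \cite{Banaszczyk}; see \cite{Kumar}, where $\Theta_b$ is written $\Theta_{b,2}$.

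\section{Spinors on the universal cover}\label{sec:spin}

\begin{definition}\label{def:adm}
A closed oriented manifold $X$ of dimension $d=2m+k$ is \emph{$m$--admissible} if the following holds. For every metric and every $\eps>0$, there are a finite cover $X'\to X$ and a smooth map $f:X'\to\mathbb{S}^k$ with $|\Lambda^2df|\leq\eps$ such that the polynomial
\[ P_f(c)\coloneqq\int_{X'}e^{c/2}\cdot\Ahat(X')\cdot f^*u,\qquad c\in H^2(X,\R), \]
is not identically zero. Here $u$ generates $H^k(\mathbb{S}^k,\Z)$, and $f^*u$ means $1$ when $k=0$.
\end{definition}

Note that $\deg P_f\leq m$. The product $M\times N$ in Theorem \ref{thm:upper} is $m$--admissible. Indeed, let $f$ be pulled back from a cover of $N$. On $H^2(M,\R)$, the degree $m$ part of $P_f$ is a nonzero multiple of $\int_Mc^m$, which does not vanish identically by polarization. More generally, the $(2,c)$--essential condition of \cite{Tsiamis} provides maps $f$ for which some partial derivative of $P_f$ is nonzero at some point, so it implies admissibility.

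We call $c\in H^2(X,\R)$ \emph{characteristic} if, for every $a\in\pi_2(X)$, the number $\langle c,a\rangle$ is an integer congruent to $\langle w_2(X),a\rangle$ mod 2.

We use the following $L^2$--index theorem; see \cite[\S2.3]{Gromov:L2}, and \cite{Wang} for general proper cocompact actions of unimodular groups. Let $\tilde X$ be the universal cover of a closed oriented Riemannian manifold $X'$ of even dimension. Suppose $\tilde X$ has a spin$^c$ structure with connection, whose determinant line has curvature equal to the lift of a form $-2\pi i\omega$ on $X'$. Suppose the deck action lifts to an action of a central extension of $\pi_1(X')$ by $\mathrm{U}(1)$ preserving these data. Then, for any Hermitian bundle with connection $E\to X'$, the Dirac operator on $\tilde X$ twisted by $E$ has $L^2$--index
\[ \int_{X'}e^{\omega/2}\cdot\Ahat(X')\cdot\mathrm{ch}(E). \]
In particular, it has nonzero $L^2$--kernel if this number is nonzero.

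\begin{lemma}\label{lem:vanishing}
In the setting of Definition \ref{def:adm}, suppose $\scal(g)\geq1$. If $c$ is characteristic and $P_f(c)\neq0$, then
\[ 1\leq4\pi\lfloor d/2\rfloor\|c\|^*+C_d\,\eps. \]
\end{lemma}
\begin{proof}
Fix $\omega\in c$, and first let $k$ be even. We have $H^2(\tilde X,A)=\mathrm{Hom}(\pi_2(X),A)$ for any coefficient group $A$. Hence the lift of $c$ is an integer class reducing to $w_2(\tilde X)$, and $\tilde X$ has a spin$^c$ structure with connection whose determinant line has curvature $-2\pi i\omega$. These data are unique up to isomorphism, because $H^2(\tilde X,\Z)$ is torsion free and $H^1(\tilde X,\R)=0$. So each deck transformation lifts to them, uniquely up to $\mathrm{U}(1)$, and the $L^2$--index theorem applies.

If $k>0$, fix a bundle $E_0\to\mathbb{S}^k$ with $\mathrm{ch}(E_0)=\mathrm{rank}(E_0)+u$. The indices for $f^*E_0$ and for the trivial bundle of the same rank differ by $P_f(c)$. Let $E$ be one of these two with nonzero index. If $k=0$, let $E$ be trivial. The Lichnerowicz formula reads
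\[ \mathbf{D}_E^2=\nabla^*\nabla+\tfrac14\scal-\pi i\,\mathrm{cl}(\omega)+\mathcal{R}^E,\qquad|\mathcal{R}^E|\leq\tfrac14C_d\,\eps, \]
where $\mathrm{cl}$ is Clifford multiplication. At each point, $\omega$ is a sum of $\lfloor d/2\rfloor$ terms $a_j\,e^{2j-1}\wedge e^{2j}$ in some orthonormal coframe, with $|a_j|\leq\|\omega\|_\infty$. Thus $|\mathrm{cl}(\omega)|\leq\lfloor d/2\rfloor\|\omega\|_\infty$. Since $\tilde X$ is complete and $\mathbf{D}_E$ has $L^2$--kernel, the zeroth order term cannot be uniformly positive. Taking the infimum over $\omega$ gives the claim.

If $k$ is odd, compose $f\times\mathrm{id}$ with a fixed degree one map $\mathbb{S}^k\times S^1\to\mathbb{S}^{k+1}$. When the circle in $X'\times S^1$ is long enough, the composite dilates areas by at most $C_d\,\eps$. Apply the argument above to $X'\times S^1$. The polynomial is unchanged up to sign, and the pullback of $\omega$ still has $\lfloor d/2\rfloor$ terms.
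\end{proof}

\begin{lemma}\label{lem:short}
Let $(X,g)$ be closed, satisfy \eqref{eqn:star}, and have spherical rank $r\geq1$. Let $P$ be a nonzero polynomial of degree at most $m$ on $H^2(X,\R)$. Then there is a characteristic class $c$ with
\[ P(c)\neq0\quad\text{and}\quad\|c\|^*\leq\frac{\Theta_r+m\Gamma_r}{\sph(g)}. \]
If the universal cover is spin, then $\Theta_r$ may be replaced by $m\Gamma_r$.
\end{lemma}
\begin{proof}
Regard $\Pi=\Pi(X)$ as a lattice in its span $W$ with the stable norm, so that $s\coloneqq\sph(g)=\lambda_1(\Pi)$. By Hahn--Banach, each element of $W^*$ is the restriction of a class in $H^2(X,\R)$ of the same norm. By \eqref{eqn:star}, $w_2(X)$ defines a class $w\in\mathrm{Hom}(\Pi,\Z/2)=\Pi^*/2\Pi^*$, and $c$ is characteristic exactly when $c|_W\in w$.

Extend $r$ short independent elements of $\Pi^*$, and adjoin a short basis of the annihilator of $W$. This gives a basis of $H^2(X,\R)$ whose members restrict into $\Pi^*$ and have comass at most $\Gamma_r/s$. Let $q=\deg P$. There are members $v_1,\dots,v_q$ of this basis, possibly repeated, such that $\partial_{v_1}\cdots\partial_{v_q}P$ is a nonzero constant. Choose $c_0$ with
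\[ c_0|_W\in w+(v_1+\dots+v_q)|_W\quad\text{and}\quad\|c_0\|^*\leq\Theta_r/s. \]
All the classes $c_0\pm v_1\pm\dots\pm v_q$ are characteristic, and
\[ \sum_{\kappa\in\{\pm1\}^q}\kappa_1\cdots\kappa_q\,P\Big(c_0+\sum_j\kappa_jv_j\Big)=2^q\,\partial_{v_1}\cdots\partial_{v_q}P\neq0. \]
So one of them has the required properties. If the universal cover is spin, then $w=0$ and we may take $c_0=v_1+\dots+v_q$ instead.
\end{proof}

\section{Surgery with control of a 2--form}\label{sec:surgery}

\subsection{Necks and caps}
Let $(X,g)$ be closed, and let $\Sigma\subset X$ be a closed, possibly disconnected, submanifold of codimension $q\geq3$. We also allow $X$ to be a Riemannian orbifold with singular set $\Sigma$ and transverse model $\R^q/\{\pm1\}$. Let $p:U\to\Sigma$ be the unit normal bundle, whose fiber is $S^{q-1}$ or $\RP^{q-1}$. Let $h_\delta$ be the metric on $U$ determined by $g|_\Sigma$, the normal connection, and round fibers of radius $\delta$. Let $X^\circ$ be the complement of an open tubular neighborhood of $\Sigma$, so that $\partial X^\circ=U$.

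\begin{lemma}\label{lem:neck}
Suppose $\scal(g)>\sigma$, and let $\eps>0$. There are arbitrarily small $\delta>0$ for which $X^\circ$ has a metric $g^\circ$ and a smooth map $\rho:(X^\circ,g^\circ)\to(X,g)$ such that
\begin{enumerate}
\item $\scal(g^\circ)>\sigma$,
\item $g^\circ=h_\delta+dt^2$ and $\rho=p$ on a collar of the boundary, and
\item $\rho$ is $(1+\eps)$--Lipschitz and homotopic to the inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the distance to $\Sigma$. For $r_0\ll r_1\ll1$, choose a smooth function $\chi$ with $0\leq\chi(r)\leq r$ and $0\leq\chi'\leq1+\eps/2$, which vanishes for $r\leq r_0$ and equals $r$ for $r\geq r_1$. On $\{r\leq r_1\}$, the metric $g$ is $(1+O(r_1))$--bilipschitz to $dr^2+h_r$. Hence the map $\rho_0:\exp(r\nu)\mapsto\exp(\chi(r)\nu)$, extended by the identity, is $(1+\eps)$--Lipschitz.

The bending construction of \cite{GL:surgery} gives a plane curve $\gamma$ for which the hypersurface $\{(x,t):(r(x),t)\in\gamma\}\subset X\times\R$ has the following properties. It agrees with $X\times\{0\}$ outside an arbitrarily thin tube, it ends in a cylinder over $\{r=\delta\}$ with $\delta<r_0$, and it has $\scal>\sigma$. (It is carried out there for $\sigma=0$. The ambient scalar curvature enters the Gauss equation as an additive term, so the same choice of curve works with $\scal(g)-\sigma$ in its place; see also \cite{BD}.) Let $\rho$ be the projection to $X$ followed by $\rho_0$. This map is $(1+\eps)$--Lipschitz and equals $p$ on the cylinder.

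Let $k_\delta$ be the induced metric on $\{r=\delta\}\cong U$. As $\delta\to0$, the metric $\delta^{-2}h_\delta$ converges locally to the product of a Euclidean space with the unit fiber, and $\delta^{-2}k_\delta$ differs from it by $o(1)$ in $C^2$. So for small $\delta$, each metric on the segment from $k_\delta$ to $h_\delta$ has $\scal>\sigma+1$ and makes $p$ a $(1+\eps)$--Lipschitz map. Lengthen the cylinder and traverse this segment slowly along it.

In the orbifold case, all the estimates are made in local double covers, and each step commutes with the covering involution.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $D$ be a compact manifold with boundary $\Sigma$. Suppose $U$ extends to a bundle $p:\bar U\to D$ with round fibers and an isometric connection, and let $F$ be a $V$--valued 2--form on $D$. Suppose these data are pulled back from $\Sigma$ on a collar, and $\|F|_\Sigma\|_\infty<C$. Then, for any $\sigma$ and all small $\delta$, there is a metric on $\bar U$ that equals $h_\delta+dt^2$ near the boundary and has $\scal>\sigma$ and $\|p^*F\|_\infty<C$.
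\end{lemma}
\begin{proof}
Take a metric on $D$ that equals $g|_\Sigma+dt^2$ on the collar. Multiply it by a function that is at least one, equals one near $\Sigma$, and is very large outside the collar. Then $\|F\|_\infty<C$. Give $\bar U$ the connection metric with fibers of radius $\delta$. The map $p$ is a Riemannian submersion, and O'Neill's formula gives $\scal=(q-1)(q-2)\delta^{-2}+O(1)$.
\end{proof}

\subsection{Prescribing the second homology}

\begin{proposition}\label{prop:surgery}
Let $\Lambda$ be a lattice in a $b$--dimensional normed space $V$. Let $X_0$ be a closed spin Riemannian $2m$--manifold with $m\geq3$ and $\scal>\sigma$. Let $F$ be a closed $V$--valued 2--form on $X_0$ with periods in $\Lambda$, such that $\|F\|_\infty<C$ and $\int(\xi\circ F)^m\neq0$ for some $\xi\in V^*$. Then there is a closed, simply connected, spin, 2--essential Riemannian $2m$--manifold with
\[ b_2=b,\qquad\scal>\sigma,\qquad\stsys\geq\lambda_1(\Lambda)/C. \]
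\end{proposition}
\begin{proof}
We first claim that the hypotheses on the metric and the form survive a surgery on a framed $j$--sphere $\Sigma$ with $j\leq2$, provided that $\int_\Sigma F=0$ if $j=2$. Write $F$ as the curvature of a principal $V/\Lambda$--bundle with connection. The bundle is trivial over $\Sigma$, so its restriction extends with its connection over $D=D^{j+1}$, as a product near $\Sigma$. Use the framing to extend $U$ to $\bar U=D\times S^{2m-j-1}$, and extend the normal connection. Apply Lemmas \ref{lem:neck} and \ref{lem:cap} with $(1+\eps)^2\|F\|_\infty<C$. The two metrics fit together, and so do the bundles with connection pulled back by $\rho$ and $p$. The new curvature form has periods in $\Lambda$ and norm less than $C$. The bundle extends over the trace of the surgery, so $\int(\xi\circ F)^m$ is unchanged. This proves the claim.

For each vector $v$ in a basis of $\Lambda$, take a product $S^2\times S^{2m-2}$ of a large and a small round sphere, with the form equal to $v$ times the normalized area form of $S^2$. It has $\scal>\sigma$, and the form has norm less than $C$ and zero $m$--th power. Attach these manifolds to $X_0$ by 0--surgeries. Then kill the fundamental group by 1--surgeries that avoid the new 2--spheres, using framings compatible with the spin structure. The period map $H_2(\,\cdot\,,\Z)\to\Lambda$ is now onto.

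Each element of its kernel is represented by an embedded 2--sphere, whose normal bundle is trivial because the manifold is spin. Since $2m\geq6$, surgery on this sphere divides $H_2$ by its class, and the result is again spin and simply connected. After finitely many steps the period map is an isomorphism, and \eqref{eqn:calibration} gives the systole bound.
\end{proof}

\section{Circle bundles from lattices}\label{sec:circle}
This section contains the main construction.

\begin{proposition}\label{prop:four}
There is a universal constant $C_0>1$ with the following property. Let $\Lambda$ be a lattice in a $b$--dimensional normed space $V$ with $\lambda_b(\Lambda^*)=1$. Then there are a nonzero $v_0\in\Lambda$, a closed spin Riemannian 4--manifold $Z$ with $\scal\geq1$, and a closed $V$--valued 2--form $F$ on $Z$ with periods in $\Lambda$, such that
\[ \|F\|_\infty<C_0\quad\text{and}\quad\int_Z(\xi\circ F)^2=2\,\xi(v_0)^2\ \ \text{for all}\ \xi\in V^*. \]
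\end{proposition}

\subsection{Diophantine approximation}
The elements of $\Lambda^*$ of norm less than one span a proper subspace, so they all annihilate some nonzero $v_0\in\Lambda$. Choose $t_0\in V$ with $\xi(t_0)\notin\Z$ for every nonzero $\xi\in\Lambda^*$, and put $t(s)=t_0+sv_0$. Given $Q\geq1$, define a family of norms on $\R\oplus V$ by
\[ |(k,v)|_s\coloneqq\max\left\{|k|/Q,\ \|v-k\,t(s)\|\right\},\qquad s\in\R. \]

\begin{lemma}\label{lem:dense}
If $Q$ is large enough, then for every $s\in\R$, every point of $\R\oplus V$ is within $|\cdot|_s$--distance one of $\Z\oplus\Lambda$.
\end{lemma}
\begin{proof}
Fix $s$, and let $H$ be the closure of $\Z\,t(s)$ in $T=V/\Lambda$. Its annihilator is $A=\{\xi\in\Lambda^*:\xi(t(s))\in\Z\}$. By the choice of $t_0$, the homomorphism $\xi\mapsto\xi(v_0)$ from $A$ to $\Z$ is injective. So either $A=0$ and $H=T$, or $A=\Z\xi$ with $\xi(v_0)\neq0$ and $H=\{y:\xi(y)\in\Z\}$. In the second case $\|\xi\|\geq1$ by the choice of $v_0$. In both cases, every point of $T$ is within distance $1/2$ of $H$.

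It follows that the open sets
\[ \{(s,y)\in\R/\Z\times T:\mathrm{dist}(y+j\,t(s),0)<1\},\qquad j\in\Z, \]
cover $\R/\Z\times T$. By compactness, those with $|j|\leq Q-1$ suffice when $Q$ is large. Given $(k_1,v_1)\in\R\oplus V$, apply this to $y=v_1+(\lfloor k_1\rfloor-k_1)t(s)$. We obtain $k=\lfloor k_1\rfloor+j$ and $v\in\Lambda$ with $|(k-k_1,v-v_1)|_s\leq1$.
\end{proof}

Fix such a $Q$, and an integer $L\geq Q\|v_0\|$. Then
\begin{equation}\label{eqn:slow}
|(0,v_0/L)|_s\leq1\quad\text{and}\quad|z|_{s'}\leq(1+L|s-s'|)\,|z|_s.
\end{equation}
The automorphism $\mu(k,v)=(k,v+kv_0)$ preserves $\Z\oplus\Lambda$, fixes $(0,v_0)$, and satisfies $|\mu z|_{s+1}=|z|_s$. We may therefore choose $z_{ij}\in\Z\oplus\Lambda$ for $(i,j)\in\Z^2$ so that
\[ |z_{ij}-(0,jv_0/L)|_{i/L}\leq1,\qquad z_{i+L,j}=\mu z_{ij},\qquad z_{i,j+L}=z_{ij}+(0,v_0). \]
Namely, use Lemma \ref{lem:dense} for $0\leq i,j<L$ and extend by the last two rules. Set
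\[ a_{ij}\coloneqq z_{ij}-z_{i,j-1},\qquad a'_{ij}\coloneqq z_{i-1,j}-z_{ij}. \]
Both families are $L$--periodic in $j$, and both transform by $\mu$ under $i\mapsto i+L$. By the definitions and \eqref{eqn:slow},
\begin{equation}\label{eqn:flow}
a_{ij}+a'_{ij}=a_{i-1,j}+a'_{i,j-1},\qquad|a_{ij}|_{i/L},\ |a'_{ij}|_{i/L}\leq3,\qquad\sum_{j=0}^{L-1}a_{ij}=(0,v_0).
\end{equation}
One may picture a bounded, divergence free flow on the square grid, with values $a$ on horizontal edges and $a'$ on vertical edges.

\subsection{The 4--manifold}

\begin{proof}[Proof of Proposition \ref{prop:four}]
\emph{Step 1: Universal choices.} Fix a metric with $\scal\geq2$ on $Y_0=(S^1\times S^2)\#(S^1\times S^2)$. Let $\hat Y$ be its maximal abelian cover, with deck group $\Z^2$. Embed in $Y_0$ a handlebody with one 0--handle and two 1--handles whose cores freely generate $\pi_1(Y_0)$. Its preimage in $\hat Y$ is a thickened square grid with vertex set $\Z^2$. Fix a smooth function $x:\hat Y\to\R$ that increases by $i$ under translation by $(i,j)$. A subscript $ij$ on a form denotes its translate by $(i,j)$.

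Let $\nu$ be a 3--form of integral one supported inside the 0--handle at $(0,0)$. A lifted 1--handle and its two 0--handles form a ball. So there are 2--forms $\alpha$ and $\alpha'$, supported inside the balls for the edges from $(0,0)$ to $(1,0)$ and to $(0,1)$ respectively, with
\[ d\alpha=\nu_{10}-\nu,\qquad d\alpha'=\nu_{01}-\nu. \]
By Stokes' theorem, each has integral $\pm1$ over a cross-sectional disk of its 1--handle. Integration by parts gives
\begin{equation}\label{eqn:parts}
\int_{\hat Y}dx\wedge\alpha_{ij}=-1,\qquad\int_{\hat Y}\phi(x)\,dx\wedge\alpha'_{ij}=0\ \ \text{for every smooth}\ \phi.
\end{equation}
Below, $C$ depends only on the choices made in this step.

\emph{Step 2: Forms on a finite cover.} Define a real 2--form $\Omega$ and a $V$--valued 2--form $\beta$ on $\hat Y$ by
\[ (\Omega,\beta)\coloneqq\sum_{i,j}\left(a_{ij}\,\alpha_{ij}+a'_{ij}\,\alpha'_{ij}\right). \]
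They are closed by the first identity in \eqref{eqn:flow}. Any closed surface can be moved to miss the 0--handles and meet the 1--handles in cross-sectional disks. Hence the periods of $(\Omega,\beta)$ lie in $\Z\oplus\Lambda$.

Put $\tau=t(x/L):\hat Y\to V$ and $G=\beta-\tau\Omega$. Translation by $(0,L)$ preserves $\Omega$, $\beta$ and $\tau$. Translation by $(L,0)$ pulls them back to $\Omega$, $\beta+v_0\Omega$ and $\tau+v_0$. So $\Omega$, $G$ and $d\tau$ descend to $Y=\hat Y/(L\Z)^2$. The supports of the forms $\alpha_{ij}$ and $\alpha'_{ij}$ have bounded overlap, and $|x-i|\leq C$ on them. Thus \eqref{eqn:slow}, \eqref{eqn:flow} and the choice of $L$ give
\begin{equation}\label{eqn:bounds}
\|\Omega\|_\infty\leq CQ,\qquad\|G\|_\infty\leq C,\qquad\|d\tau\|\leq C/Q.
\end{equation}
Since $\pi_1(Y)$ is free, $H_2(Y,\Z)$ is generated by spheres, and $H_2(\hat Y,\Z)\to H_2(Y,\Z)$ is onto. In particular, $\Omega$ has integer periods on $Y$.

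\emph{Step 3: The circle bundle.} Let $Z\to Y$ be a principal $\R/\Z$--bundle with connection form $\theta$ and $d\theta=\Omega$. It is parallelizable, hence spin. Give it the metric $g_Y+(\ell/Q)^2\theta^2$, whose scalar curvature is $\scal(g_Y)-\frac12(\ell/Q)^2|\Omega|^2$. By \eqref{eqn:bounds}, this is at least one for a universal $\ell>0$. Define
\[ F\coloneqq G-d\tau\wedge\theta. \]
Since $|\theta|=Q/\ell$, we have $\|F\|_\infty\leq C+C/\ell$, which is a universal bound. On the pulled back bundle $\hat Z\to\hat Y$, we have $F=\beta-d(\tau\theta)$. So $F$ is closed, and its periods on $\hat Z$ lie in $\Lambda$.

\emph{Step 4: Periods on $Z$.} Consider the Gysin sequence with integer coefficients,
\[ H_1(Y)\to H_2(Z)\to H_2(Y)\xrightarrow{\ \int\Omega\ }\Z, \]
and the same sequence over the connected manifold $\hat Y$. The image in $H_2(Y)$ of a class in $H_2(Z)$ lifts to a class in $H_2(\hat Y)$ on which $\Omega$ vanishes, and therefore lifts to $H_2(\hat Z)$. So $H_2(Z)$ is generated by the image of $H_2(\hat Z)$ and the tori lying over loops $\gamma\subset Y$. On such a torus, $F$ has period $\pm\int_\gamma d\tau\in\Z v_0$. Hence all periods of $F$ lie in $\Lambda$.

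\emph{Step 5: The square.} Integration over the fibers gives
\[ \int_Z(\xi\circ F)^2=\pm\frac{2\,\xi(v_0)}{L}\ \xi\left(\int_Ydx\wedge G\right), \]
with a sign that depends only on the orientation of $Z$. Unfold the last integral as a sum of integrals over $\hat Y$ of the terms with $0\leq i,j<L$. The terms containing $\alpha'_{ij}$ vanish by \eqref{eqn:parts}. Since $x$ and $\tau$ are invariant under translation by $(0,1)$, we may replace $\alpha_{ij}$ by $\alpha_{i0}$ in the others. Summing over $j$ with the last identity in \eqref{eqn:flow}, we get
\[ \int_Ydx\wedge G=\sum_{i=0}^{L-1}v_0\int_{\hat Y}dx\wedge\alpha_{i0}=-Lv_0. \]
This gives the stated formula for one of the two orientations.
\end{proof}

\section{A K\"ahler orbifold}\label{sec:kahler}
For $n\geq2$, let $E=\SO(3)\times_{\SO(2)}\C^{n-1}$, where $\SO(2)=\mathrm{U}(1)$ acts by scalar multiplication. This is the sum of $n-1$ copies of $TS^2$.

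\begin{lemma}\label{lem:orbifold}
Let $0<s<n^2-n+1$. There is an $\SO(3)$--invariant K\"ahler metric on $E$ with $\scal\geq4\pi s$, whose K\"ahler form $\omega$ has integral $2$ over the suitably oriented zero section. Its completion is a compact K\"ahler orbifold $E\cup\Sigma$, with singular set $\Sigma\cong\CP^{n-2}$ and transverse model $\C^2/\{\pm1\}$. The group $\SO(3)$ fixes $\Sigma$ pointwise and acts simply transitively on each fiber of its unit normal bundle.
\end{lemma}
\begin{proof}
Let $(g_1,\omega_1)$ and $(g_2,\omega_2)$ be the Fubini--Study structures on $S^2$ and $\CP^{n-2}$ in which lines have area one. Their scalar curvatures are $8\pi$ and $4\pi(n-1)(n-2)$. The sphere bundle $U=\SO(3)\times_{\SO(2)}S^{2n-3}$ of $E$ is a principal $\R/\Z$--bundle over $S^2\times\CP^{n-2}$. With suitable orientations, it has an invariant connection form $\theta$ with $d\theta=\omega_2-2\omega_1$. Take $\varphi$ from Proposition \ref{prop:profile}, and on $(0,1)\times U$ set
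\[ g=2(1-x)g_1+xg_2+\frac{dx^2}{4\pi\varphi(x)}+4\pi\varphi(x)\,\theta^2,\qquad\omega=2(1-x)\omega_1+x\omega_2+dx\wedge\theta. \]
This is the Calabi ansatz (see \cite{HS} and \cite[\S1]{ACGT}). The metric is K\"ahler, and
\[ \frac{\scal(g)}{4\pi}=\frac{1}{1-x}+\frac{(n-1)(n-2)}{x}-\frac{(w\varphi)''}{w},\qquad w(x)=x^{n-2}(1-x). \]
So $\scal(g)\geq4\pi s$. The conditions $\varphi(0)=0$ and $\varphi'(0)=1$ are the standard ones under which the spheres $S^{2n-3}$ close up smoothly at $x=0$. We obtain a metric on $E$, and $\omega$ restricts to $2\omega_1$ on the zero section.

The map $U\to\CP^{n-2}$ is a principal $\SO(3)$--bundle. Over a ball in $\CP^{n-2}$, pass to the double cover with fiber $S^3$, where $\tilde\theta=\theta/2$ has period one. With $\tilde x=2(1-x)$ and $\tilde\varphi=4\varphi$, the metric becomes
\[ \tilde xg_1+(1-\tilde x/2)g_2+\frac{d\tilde x^2}{4\pi\tilde\varphi}+4\pi\tilde\varphi\,\tilde\theta^2. \]
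Since $\varphi(1)=0$ and $\varphi'(1)=-1/2$, we have $\tilde\varphi=0$ and $d\tilde\varphi/d\tilde x=1$ at $\tilde x=0$. So the spheres $S^3$ close up smoothly there. Dividing by $\pm1$ gives the assertions about $\Sigma$.
\end{proof}

\section{Upper and lower bounds for the stable 2--systole}\label{sec:main}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We only use that $X$ is $m$--admissible of dimension $d=2m+k$ and satisfies \eqref{eqn:star}. Fix $\eps<1/C_d$ and take $f$ as in Definition \ref{def:adm}. If $r=0$, then every class is characteristic by \eqref{eqn:star}. Since $P_f$ is nonzero at classes of arbitrarily small comass, this contradicts Lemma \ref{lem:vanishing}. So $r\geq1$, and Lemmas \ref{lem:vanishing} and \ref{lem:short} give
\[ 1\leq4\pi\lfloor d/2\rfloor\,\frac{\Theta_r+m\Gamma_r}{\sph(g)}+C_d\,\eps, \]
with the stated variant when the universal cover is spin. Let $\eps\to0$.
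\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aspherical}]
The group $\pi_2(\CP^m\times N)=\Z$ injects into real homology. So \eqref{eqn:star} holds and $r=1$, and Theorem \ref{thm:upper} applies.
\end{proof}

\subsection{The order of the best constant}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
The upper bound is the spin case of Theorem \ref{thm:upper} with $k=0$, since $\Gamma_r\leq\Gamma_b$.

For the lower bound, choose a lattice $\Lambda\subset V$ of rank $b$ with $\lambda_b(\Lambda^*)=1$ and $\lambda_1(\Lambda)\geq\Gamma_b/2$. Take $Z$, $F$ and $v_0$ from Proposition \ref{prop:four}. Let $X_0$ be the Riemannian product of $\lfloor m/2\rfloor$ copies of $Z$ and, if $m$ is odd, a round 2--sphere of area $\|v_0\|$. On the sphere, take $v_0$ times the normalized area form. Let $F_0$ be the sum of the forms on the factors. It has periods in $\Lambda$, and $\|F_0\|_\infty<C_0$ by \eqref{eqn:product}. The integral of $(\xi\circ F_0)^m$ is a positive multiple of $\xi(v_0)^m$. Moreover, $X_0$ is spin and has $\scal\geq\lfloor m/2\rfloor>m/4$. Applying Proposition \ref{prop:surgery} and rescaling, we find
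\[ S(m,b)\geq\frac{m\,\Gamma_b}{8C_0}. \]

Now let $X_0$ be $\CP^m$ if $m$ is odd, and the quadric in $\CP^{m+1}$ if $m$ is even. It is spin. The K\"ahler--Einstein metric whose K\"ahler form $\omega$ represents the hyperplane class has scalar curvature $4\pi m(m+1)$ or $4\pi m^2$ respectively, and $\|\omega\|_\infty=1$. Apply Proposition \ref{prop:surgery} to $\Lambda=\Z^b$ with the maximum norm and $F=(\omega,0,\dots,0)$, letting $\sigma\uparrow4\pi m^2$ and $C\downarrow1$. This gives $S(m,b)\geq4\pi m^2$.
\end{proof}

\subsection{Lower bound for products of 2--spheres}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $\SO(3)$ act diagonally on $M=(S^2)^n$. A rotation that fixes two non-collinear vectors is trivial. So the action is free away from the orbits
\[ O_\kappa=\{(\kappa_1y,\dots,\kappa_ny):y\in S^2\},\qquad\kappa\in\{\pm1\}^n,\ \kappa_1=1. \]
Under the identification $H_2(M,\Z)=\Z^n$, we have $[O_\kappa]=\kappa$, and these classes span $\R^n$. The normal representation of $O_\kappa$ is the sum of $n-1$ copies of $y^\perp$. Hence $O_\kappa$ has a closed tubular neighborhood $T_\kappa$ that is equivariantly diffeomorphic to the disk bundle of $E$. The closure $M^\circ$ of the complement of these disjoint neighborhoods is a principal $\SO(3)$--bundle $p:M^\circ\to D$.

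Fix $0<\sigma<4\pi s<4\pi(n^2-n+1)$ and $\eps>0$. Let $X=E\cup\Sigma$ be the orbifold of Lemma \ref{lem:orbifold}, and identify each $T_\kappa$ equivariantly with $X^\circ$. Then $\partial D$ consists of one copy $\Sigma_\kappa$ of $\Sigma$ for each $\kappa$. The normal connection of $\Sigma$ is $\SO(3)$--invariant, so it is a principal connection, and the round metric on the fibers is the bi-invariant one. Extend this connection over $D$, as a product on a collar.

Let $V=\R^n$ with the maximum norm, and let $\eta\in H^2(M,V)$ be the class with $\langle\eta,a\rangle=2a$. On $T_\kappa$ we have $\eta=[\kappa\,\omega]$, since the two classes agree on $O_\kappa$. Hence $\eta=p^*[\kappa\,\omega|_\Sigma]$ on $\partial T_\kappa$. As $\SO(3)$ is a rational homology 3--sphere, $p^*$ is an isomorphism on real cohomology in degree two, both over $D$ and over $\partial D$. So $\eta|_{M^\circ}$ comes from a class on $D$ that restricts to $[\kappa\,\omega|_\Sigma]$ on each $\Sigma_\kappa$. Represent it by a closed form $F_D$ that equals the pullback of $\kappa\,\omega|_\Sigma$ on a collar of each $\Sigma_\kappa$.

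Since $\|\omega\|_\infty=1$, we may apply Lemma \ref{lem:cap} to $M^\circ\to D$ and $F_D$ with $C=(1+\eps)^2$. Apply Lemma \ref{lem:neck} to each $T_\kappa$, with the same small $\delta$. The metrics fit together to give a smooth metric on $M$ with $\scal>\sigma$. The forms $\kappa\,\rho^*\omega$ on $T_\kappa$ and $p^*F_D$ on $M^\circ$ fit together to give a closed form $F$ with $\|F\|_\infty\leq(1+\eps)^2$. We have $\int_{O_\kappa}F=2\kappa$ for all $\kappa$, and therefore $\int_aF=2a$ for all $a\in\Z^n$. By \eqref{eqn:calibration},
\[ \stsys\geq\frac{2}{(1+\eps)^2}. \]
Multiplying the metric by $\sigma/(2n)$ gives $\scal>2n$ and $\stsys\geq\sigma/(n(1+\eps)^2)$. Since $\sigma$ can be taken arbitrarily close to $4\pi(n^2-n+1)$ and $\eps$ is arbitrary, the first assertion follows. The second follows because $\pi_2(M)=H_2(M,\Z)$ is torsion free and the area of a surface is at least the stable norm of its class.
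\end{proof}

\section{Appendix: The profile function}\label{sec:appendix}

\begin{proposition}\label{prop:profile}
Let $n\geq2$, $0<s<n^2-n+1$, and $w=x^{n-2}(1-x)$. There is a smooth function $\varphi$ on $[0,1]$, positive on $(0,1)$, with $\varphi(0)=\varphi(1)=0$, $\varphi'(0)=1$, $\varphi'(1)=-1/2$, and
\[ \frac{1}{1-x}+\frac{(n-1)(n-2)}{x}-\frac{(w\varphi)''}{w}\geq s\quad\text{on}\ (0,1). \]
\end{proposition}
\begin{proof}
In terms of $\Psi=w\varphi$, the inequality is
\[ \Psi''\leq R\coloneqq x^{n-2}+(n-1)(n-2)x^{n-3}(1-x)-sw. \]
Set
\[ u_1=\frac{n^2-3n+1+s}{n(n-1)},\quad u_2=\frac{s}{n(n+1)},\quad A=\frac{n^2-s}{n(n-1)},\quad B=\frac{n^2-1-s}{n(n+1)}. \]
Then $0<u_2<1$ and $0<B<A$. The polynomial $\Psi_0=x^{n-1}(1-u_1x+u_2x^2)$ satisfies $\Psi_0''=R$, $\Psi_0(1)=A-B$ and $\Psi_0'(1)=A$. It is positive on $(0,1]$, because
\[ 1-u_1x+u_2x^2=(1-x)(1-u_2x)+(A-B)x. \]

The polynomial $\Psi_1=\Psi_0+B-Ax$ satisfies $\Psi_1''=R$, $\Psi_1(1)=\Psi_1'(1)=0$ and $\Psi_1''(1)=1$. We compute
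\[ R-\left(\tfrac12x^{n-1}(1-x)^2\right)''=(n^2-n+1-s)\,w+\tfrac12(n-1)(n-2)\,x^{n-3}(1-x)^2\geq0. \]
Integrating twice from $x=1$ gives $\Psi_1\geq\frac12x^{n-1}(1-x)^2>0$ on $(0,1)$.

Let $\zeta$ be a smooth convex function that is uniformly close to $\max\{B-Ax,0\}$ and equals it outside a short interval around $B/A\in(0,1)$. Put $\Psi=\Psi_1-\zeta$. Then $\Psi''\leq R$. The function $\Psi$ equals $\min\{\Psi_0,\Psi_1\}$ outside the short interval and is close to it inside, so it is positive on $(0,1)$. It equals $\Psi_0$ near $0$ and $\Psi_1$ near $1$. Hence $\varphi=\Psi/w$ is smooth on $[0,1]$ and has the required boundary values.
\end{proof}

\begin{thebibliography}{ACGT08}

\bibitem[ACGT08]{ACGT} V.~Apostolov, D.~Calderbank, P.~Gauduchon, and C.~T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, III}, Invent. Math. \textbf{173} (2008).

\bibitem[Ban96]{Banaszczyk} W.~Banaszczyk, \emph{Inequalities for convex bodies and polar reciprocal lattices in $\R^n$, II}, Discrete Comput. Geom. \textbf{16} (1996).

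\bibitem[BD03]{BD} C.~B\"ar and M.~Dahl, \emph{Small eigenvalues of the conformal Laplacian}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem[BBN10]{BBN} H.~Bray, S.~Brendle, and A.~Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18} (2010).

\bibitem[CHZ26]{CHZ} S.~Cecchini, S.~Hirsch, and R.~Zeidler, \emph{Stable 2-systoles, scalar curvature and spin$^c$ comass bounds}, arXiv:2604.25900.

\bibitem[Fed74]{Federer} H.~Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974).

\bibitem[Fuk15]{Fukumoto} Y.~Fukumoto, \emph{Invariance of finiteness of K-area under surgery}, Geom. Dedicata \textbf{176} (2015).

\bibitem[GHK23]{GHK} T.~Goodwillie, J.~Hebda, and M.~Katz, \emph{Extending Gromov's optimal systolic inequality}, J. Geom. \textbf{114} (2023).

\bibitem[Gro91]{Gromov:L2} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991).

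\bibitem[Gro96]{Gromov:K-area} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol.~II, Birkh\"auser, 1996.

\bibitem[GL80a]{GL:spin} M.~Gromov and H.~B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group, I}, Ann. of Math. \textbf{111} (1980).

\bibitem[GL80b]{GL:surgery} M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980).

\bibitem[HS02]{HS} A.~Hwang and M.~Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Kum26]{Kumar} A.~Kumar, \emph{Stable systolic inequalities via mod $n$ covering}, arXiv:2604.26891.

\bibitem[LY74]{LY} H.~B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. \textbf{49} (1974).

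\bibitem[Mat03]{Mathai} V.~Mathai, \emph{The Novikov conjecture for low degree cohomology classes}, Geom. Dedicata \textbf{99} (2003).

\bibitem[MH73]{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Str26]{Stryker} D.~Stryker, \emph{Stable 2-systole bounds in positive scalar curvature}, arXiv:2604.22106.

\bibitem[Tsi26]{Tsiamis} R.~Tsiamis, \emph{Sharp systolic inequalities for K\"ahler manifolds}, arXiv:2605.20178.

\bibitem[Wan14]{Wang} H.~Wang, \emph{$L^2$-index formula for proper cocompact group actions}, J. Noncommut. Geom. \textbf{8} (2014).

\bibitem[Zhu20]{Zhu} J.~Zhu, \emph{Rigidity of area-minimizing 2-spheres in $n$-manifolds with positive scalar curvature}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\end{thebibliography}

\end{document}
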